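# Makanin-Razborov Diagrams over Free Products without Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaligot and Sela proved that a finitely presented group has finitely many maximal limit quotients over free products, and that its homomorphisms into free products factor through finitely many strict resolutions with finitely presented completions. We give a shorter proof, with no restriction on torsion. Instead of covering resolutions by finitely presented ones, we enlarge the homomorphisms, by one minimal choice. The enlarged homomorphisms factor through a resolution of their own limit group.

The solutions of a system of equations over a free group were described by Razborov [Ra], building on Makanin's algorithm [Ma], and later by Kharlampovich and Myasnikov [Kh-My] and by Sela [Se1]. Similar descriptions exist over hyperbolic groups ([Se3], [We-Re]), and over a fixed equationally Noetherian free product [Ca-Ka].

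Jaligot and Sela [Ja-Se] treated all free products at once. They showed that a f.p. group $G$ has finitely many maximal limit quotients over free products. They also constructed a finite Makanin-Razborov diagram that encodes every homomorphism $G\to A*B$, for all groups $A$ and $B$. This is theorem 17 below.

Since the factors are arbitrary, a convergent sequence of homomorphisms need not factor through its limit group. In [Ja-Se] this is handled by embedding limit groups in completions, and replacing completions and resolutions by approximations called covers. Finiteness is proved separately for maximal limit quotients and for covers, and a further argument with real trees recovers the JSJ decompositions of the covers.

Our proof has three steps.

1. An elementary length estimate produces a proper quotient of a limit group (proposition 9). It replaces the Rips-Sela shortening argument.
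2. A minimal counterexample gives relative finite presentability and the descending chain condition together (theorem 12), without resolutions or completions.
3. Every sequence of homomorphisms is dominated by a *maximal* sequence (lemma 14), and a maximal sequence factors through a resolution of its own limit (theorem 15).

The third step is the main new point. The groups in these resolutions are limit groups with their own Grushko and JSJ decompositions, so there are no covers to construct or repair. One diagonal argument then gives both finiteness statements. Completions play no part in the three steps, and are built in §4 only because the theorem mentions them.

We quote two general results: the structure theorem for actions on real trees [Gu], and the JSJ theorem of [Gu-Le]. The proof in [Ja-Se] relies on counterparts of both. We use no result of [Ja-Se], and no Makanin-Razborov diagram or Noetherian property of any other class of groups.

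Several ideas are borrowed. Passing to the direct limit of a descending chain comes from [Se3] and [Ja-Se], and the final diagonal argument from [Ja-Se]. Ultraproducts are used as in [Ch-Gu] and [Gr-Hu], and [Gr-Hu] also applies [Gu-Le] to limit groups. Approximation by graphs of f.p. groups appears in [We-Re] and [Gr-Hu]. Lemma 8 is a classical transversality argument (cf. [Cu]), lemma 11 follows [Ka-So] and [Be-Fe], and §4 adapts the construction of [Se2].

## §1. Limit Groups over Free Products and their Decompositions

By a *free product* we mean a group acting without inversions on a simplicial tree with trivial edge stabilizers. An element is *elliptic* if it fixes a vertex. A f.g. subgroup of such a group embeds in some $A*B$ with the same elliptic elements, so this convention does not change the problem. We fix a non-principal ultrafilter $\omega$ on $\mathbb N$, to which "almost all" refers.

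**Definition 1.** Let $\Gamma$ be the ultraproduct of free products $\Gamma_n$, with trees $T_n$. An element of $\Gamma$ is *elliptic* if almost all its coordinates are, and a subgroup is elliptic if all its elements are. A *limit group* is a f.g. subgroup of such a $\Gamma$, together with its set of elliptic elements.

For a f.g. group $G$, the *limit* of a sequence $h_n:G\to\Gamma_n$ is the induced map of $G$ onto its image in $\Gamma$. These maps are the *limit quotients* of $G$.

Let $g,h$ be homomorphisms from $G$ into free products or limit groups. We say that $g$ *dominates* $h$, and write $g\ge h$, if $h=\rho g$ for a homomorphism $\rho$ on $g(G)$ that sends elliptic elements to elliptic elements. Limit quotients that dominate each other are identified.

Since $G$ is countable, these are the limit quotients and the order of [Ja-Se].

**Lemma 2.** *Let $L$ be a limit group.*

(i) *A non-trivial elliptic element lies in a unique maximal elliptic subgroup.*

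(ii) *The centralizer $A(c)$ of a non-elliptic element $c$ is torsion-free abelian, and its non-trivial elements are non-elliptic. Its normalizer $N(c)$ is $A(c)$ or $A(c)\rtimes\langle s\rangle$, where $s$ is an elliptic involution that inverts $A(c)$.*

(iii) *Call a subgroup elementary if it is elliptic or lies in some $N(c)$. An elementary subgroup of order greater than 2 lies in a unique maximal elementary subgroup, which is its own normalizer. Virtually abelian subgroups are elementary.*

*Proof:* In $\Gamma_n$ a non-trivial elliptic element fixes exactly one vertex, and two such elements with different fixed vertices have a hyperbolic product. The stabilizer of an axis acts faithfully on it, so it is $\mathbb Z$ or $D_\infty$. The maximal elliptic subgroups and the groups $N(c)$ are the stabilizers in $L$ of sequences of vertices and of axes, and the claims follow coordinatewise. ∎

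Call $L$ *indecomposable* if it is not elliptic and has no non-trivial splitting over the trivial group relative to its elliptic subgroups. By Grushko's theorem, every limit group has a *Grushko decomposition* $U_1*\dots*U_m*F$. Here $F$ is free, each $U_j$ is elliptic or indecomposable, and every non-trivial elliptic subgroup is conjugate into some $U_j$. If $L$ is neither elliptic nor indecomposable, the $U_j$ have smaller rank than $L$.

Let $\mathcal A,\mathcal H$ be families of subgroups of a f.g. group, with $\mathcal A$ closed under conjugation and subgroups. A tree is *admissible* if its edge stabilizers are in $\mathcal A$ and each member of $\mathcal H$ fixes a vertex. A subgroup is *universally elliptic* if it fixes a vertex in every admissible tree. It is *small* if in every admissible tree it fixes a vertex or an end, or preserves a line.

A vertex stabilizer is *QH* if, modulo a normal subgroup (the fiber), it is the fundamental group of a compact hyperbolic 2-orbifold, and the following holds. Its incident edge groups, and its intersections with conjugates of members of $\mathcal H$, have images that are finite or lie in boundary subgroups.

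**Theorem 3** ([Gu-Le], 8.7, with $k=C=2$). *Suppose that $\mathcal A$ consists of small subgroups and contains all the finite and virtually cyclic ones. Suppose that every admissible tree $T$ maps equivariantly to an admissible tree $T^*$ such that:*

- *segments of length 3 in $T^*$ have stabilizers of order at most 2;*
- *edge stabilizers of $T^*$ fix vertices in $T$;*
- *subgroups that fix a vertex in $T^*$ but not in $T$ are small.*

*Then there is an admissible tree with universally elliptic edge stabilizers (a JSJ tree) that maps equivariantly to every other such tree. Each of its vertex stabilizers is universally elliptic, small, or QH with fiber of order at most 2.*

From now on $\mathcal A$ consists of the elementary subgroups and $\mathcal H$ of the elliptic subgroups.

**Proposition 4.** *An indecomposable limit group $L$ is the fundamental group of a finite graph of groups $\Lambda$, its JSJ decomposition, in which elliptic subgroups are conjugate into vertex groups. Each edge group is non-trivial and universally elliptic, and is finite, virtually cyclic, or contained in some $N(c)$. Each vertex group is of one of three types:*

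(R) *rigid: it acts on a tree with universally elliptic vertex stabilizers and non-trivial elliptic edge stabilizers;*

(A) *a non-elliptic subgroup of some $N(c)$;*

(Q) *a non-elliptic QH group with trivial fiber and universally elliptic boundary subgroups.*

*At least one vertex group is non-elliptic.*

*Proof:* We verify the hypothesis of theorem 3 with a tree of cylinders. Let $T$ be admissible. For a maximal elementary subgroup $M$, let $Z_M$ be the union of the edges whose stabilizers lie in $M$ and have order greater than 2.

The stabilizers of two such edges contain subgroups $K,K'$ of order greater than 2 with a common fixed vertex. Indeed, if $M$ is elliptic it fixes a vertex, and otherwise we can take commuting infinite cyclic subgroups. Each edge between the two is fixed by $K$ or $K'$, so $Z_M$ is connected by lemma 2(iii).

Call the non-empty $Z_M$, and the remaining edges of $T$, cylinders. Let $T^*$ be the incidence tree of the cylinders and the vertices of $T$. The stabilizer of a cylinder is $M$ or has order at most 2, and the stabilizers of two distinct cylinders meet in a group of order at most 2. So $T^*$ has the required properties.

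Let $V$ be a vertex stabilizer of a minimal JSJ tree that fixes no vertex in some admissible $T$. Then $V$ is not elliptic.

If $V$ is small, it either stabilizes a cylinder, or fixes an end or a line of the acylindrical tree $T^*$ and is virtually cyclic. So it is of type (A).

If $V$ is QH, its fiber is trivial, since the normalizer of a non-trivial finite subgroup is elliptic. Each boundary subgroup has a finite index subgroup in an edge stabilizer or in an elliptic subgroup. Otherwise a shortest essential arc from that boundary component to itself would give an admissible splitting of $L$ over a finite group in which $V$ fixes no vertex. This is impossible, as the JSJ tree maps to such a splitting. So $V$ is of type (Q).

Finally, collapse the edges with elliptic stabilizers whose endpoints both have universally elliptic stabilizers. The result is $\Lambda$. If all its vertex groups were elliptic, every edge would have been collapsed and $L$ would be elliptic. ∎

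**Theorem 5** ([Gu], Main Theorem, in its relative form; after Rips and Sela). *Let a f.g. group act minimally and non-trivially on a real tree $Y$. Suppose that tripod stabilizers are trivial, and that an arc with non-trivial stabilizer has the same stabilizer as its subarcs. Suppose that the group has no free splitting relative to some finite family of subgroups that fix points of $Y$.*

*Then $Y$ has an invariant covering by closed subtrees (pieces). Two pieces share at most one point, and every arc is covered by finitely many pieces. Each piece is one of the following:*

- *an arc;*
- *a line, on which its stabilizer acts with dense orbits through a f.g. group;*
- *the dual tree of an arational measured foliation on a compact 2-orbifold whose fundamental group is the stabilizer of the piece. Its point stabilizers are finite or lie in boundary subgroups.*

*The incidence graph of the pieces and their intersection points (the skeleton) is a tree.*

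For a homomorphism $h$ into a free product and a finite set $W$, put
$$|W|_h=\min_x\,\max_{w\in W}\,d(x,h(w)x).$$
For a homomorphism $f$ into an ultraproduct, $|W|_f$ is the corresponding sequence of numbers. Call a finite set $W\subset L$ *rigid* if it lies in a rigid vertex group, an edge group, or a boundary subgroup of $\Lambda$.

**Proposition 6.** *Let $L$ be indecomposable, with finite generating set $X$. Let $f:L\to\Gamma$ be an injective homomorphism with non-elliptic image that sends elliptic elements to elliptic elements. Then $\lim_\omega(1+|W|_f)/|X|_f=0$ for every rigid set $W$.*

*Proof:* Write $|X|_f=(\mu_n)$, and base $T_n$ at a point realizing $\mu_n$. If $\lim_\omega\mu_n$ were finite, the ultralimit of the trees $T_n$ would be a non-trivial free splitting of $L$ relative to its elliptic subgroups. So $\lim_\omega\mu_n=\infty$, and $L$ acts without a fixed point on the ultralimit of the rescaled trees $T_n/\mu_n$. Let $Y$ be the minimal subtree.

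An isometry $g$ of a tree, with translation length $\ell(g)$ and axis or fixed set $C_g$, satisfies
$$d(x,gx)=\ell(g)+2\,d(x,C_g).\tag{1}$$
Let $g\ne1$. By (1), if $f(g)$ is elliptic then $g$ fixes exactly one point of $Y$. Otherwise the axis or fixed set of $g$ in $Y$ lies in the limit of its axes. So elliptic subgroups fix points, and tripod stabilizers are trivial.

Two elements that fix a common arc, or translate along a common line, commute, because their commutator fixes an edge of almost every $T_n$. If they are non-trivial, they therefore have the same axes. This gives the condition on arcs in theorem 5. It also shows that the setwise stabilizer of an arc or a line is elementary.

The Grushko decompositions of $L$ relative to larger and larger finite families of elliptic subgroups become coarser, so they stabilize. Hence $L$ has no free splitting relative to some such family, and theorem 5 applies. By the previous paragraph the skeleton is admissible.

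We claim that an element $w$ that is hyperbolic in $Y$ is hyperbolic in some admissible tree. If it is not hyperbolic in the skeleton, it preserves a piece, which is a line or of orbifold type. The stabilizer of this piece acts on a simplicial tree with elementary edge stabilizers, in which $w$ is hyperbolic and the point stabilizers of the piece fix vertices:

- for a line, map the translation group to $\mathbb Z$ without killing $w$, and extend to a map into $D_\infty$;
- for an orbifold, approximate the foliation by a weighted system of simple closed curves.

Refining the skeleton by this tree proves the claim.

By Serre's lemma, f.g. universally elliptic subgroups thus fix points of $Y$. In the tree of a rigid vertex group, each edge stabilizer fixes exactly one point of $Y$, and adjacent edges give the same point. So if that tree has an edge, the whole vertex group fixes this point. Hence every rigid set $W$ fixes a point of $Y$, that is, $\lim_\omega|W|_f/\mu_n=0$. ∎

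## §2. Proper Quotients and a Descending Chain Condition

Let $\pi(\Lambda)$ be generated by the vertex groups $\Lambda_v$ and by letters $t_e=t_{\bar e}^{-1}$ for the oriented edges, with the relations $t_e^{-1}ct_e=\bar c$ for $c\in\Lambda_e$. Here $\Lambda_e$ is viewed in the vertex group at the origin of $e$. The group $L$ of loops at a base vertex is a retract of $\pi(\Lambda)$, and we extend homomorphisms of $L$ by this retraction.

**Definition 7.** A *modular automorphism* is given by
$$g\mapsto\alpha_v(g)\quad(g\in\Lambda_v),\qquad t_e\mapsto(u_ew_e)\,t_e\,(u_{\bar e}w_{\bar e})^{-1}.\tag{2}$$
The Dehn twist parameter $w_e\in\Lambda_e$ is trivial unless $\Lambda_e$ is non-elliptic and abelian. The automorphism $\alpha_v$ is conjugation by $u_e\in\Lambda_v$ on each incident $\Lambda_e$, and is of the following form.

(R) $\alpha_v$ is the identity, and $u_e=1$.

(A) Write $\Lambda_v=A$ or $A\rtimes\langle s\rangle$, and let $A_0$ be generated by the groups $A\cap\Lambda_e$. Then $\alpha_v(a)=a\beta(a)^2$ and $\alpha_v(s)=s$, for a homomorphism $\beta:A\to A$ that kills $A_0$. We put $u_e=\beta(a)$ if $\Lambda_e$ contains an involution $as$, and $u_e=1$ otherwise.

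(Q) Remove from the orbifold $\Sigma$ a regular neighborhood of its boundary, mirrors and cone points, leaving a surface $\Sigma_0$. Let $B_1,\dots,B_p$ be the subgroups carried by the removed components. We may assume that each incident $\Lambda_e$ lies in a chosen $B_j$. Then $\alpha_v$ is induced by a homeomorphism supported in $\Sigma_0$, so it is conjugation by some $u_j$ on $B_j$. We normalize $u_1=1$, and put $u_e=u_j$.

These automorphisms preserve $L$ and form a group, $Mod(\Lambda)$. They act by conjugation on every rigid set and on every elliptic subgroup.

**Lemma 8.** *Let $Q=\pi_1(\Sigma)$ be a vertex group of type (Q), and let $X\subset Q$ be finite. For each boundary component choose a generator $b_i$ of the maximal infinite cyclic subgroup of its group. There are a finite set $D\subset Q\setminus\{1\}$ and a constant $\kappa$ with the following property.*

*Let $h$ be a homomorphism from $Q$ into a free product, injective on finite subgroups. Then for some $\alpha$ as in (Q), either $h\alpha$ kills an element of $D$, or*
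$$|X|_{h\alpha}\le\kappa\Big(1+\sum_i|b_i|_h\Big).$$

*Proof:* Map the universal cover of $\Sigma$ equivariantly to the tree, as follows. Send each point with non-trivial stabilizer to the vertex fixed by that stabilizer. Send each boundary line monotonically to its axis or fixed vertex. Extend transversely to the midpoints of the edges.

The preimage of the midpoints projects to disjoint simple closed curves and at most $\sum|b_i|_h$ arcs in $\Sigma$, which avoid the singular locus. Since edge stabilizers are trivial, $h$ kills the closed curves.

Up to isotopy and homeomorphisms supported in $\Sigma_0$, there are finitely many simple closed curves. Let $D$ represent those that are non-trivial in $Q$. If one of our closed curves is non-trivial, the first alternative holds.

Otherwise the closed curves and the inessential arcs cut off discs, which paths can avoid. Up to the same equivalence, there are finitely many systems of disjoint, pairwise non-parallel essential arcs. So after a homeomorphism our essential arcs are parallel copies of arcs from one of finitely many systems. The elements of $X$ are then represented by loops that cross each arc a bounded number of times. A path with $k$ crossings maps to a path whose endpoints are at distance at most $k+1$, which gives the second alternative. ∎

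For limit groups, write $L\succ L'$ if we are given an epimorphism $L\to L'$ with non-trivial kernel that sends non-trivial elliptic elements to non-trivial elliptic elements. This relation is transitive.

Let $f:L\to\Gamma$ be the inclusion of an indecomposable limit group. On a f.p. subgroup $P$, $f$ is the limit of homomorphisms $f_n:P\to\Gamma_n$. So $f$ can be evaluated on any sequence $p_n\in P$, with value $(f_n(p_n))$.

Call a sequence $\varphi_n\in Mod(\Lambda)$ *confined* if each parameter $w_e$, and the values of each $\beta$, stay in a f.g. subgroup as $n$ varies. For such a sequence, evaluating $f$ on the formulas (2) defines a homomorphism $f\varphi_\omega:\pi(\Lambda)\to\Gamma$. Indeed, each defining relation is checked inside f.g. subgroups of edge groups and of vertex groups of types (A) and (Q), and these are f.p.

**Proposition 9.** *There is a confined sequence $\varphi_n$ such that $f'=f\varphi_\omega$ satisfies $L\succ f'(L)$.*

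*Proof:* For any confined sequence, $f'$ is conjugate to $f$ on each elliptic element and on each rigid set. Also $f'(L)$ is non-elliptic, because $\alpha_v$ permutes the elements of a non-elliptic vertex group. (If that group is not f.g., it is rigid or has $A_0\ne1$, and $\alpha_v$ fixes a non-elliptic element.) So we only need to make $f'$ non-injective.

Call a sequence of numbers *controlled* if it is almost always at most $\kappa(1+\sum|W_i|_f)$, for a constant $\kappa$ and finitely many rigid sets $W_i$. Let $X$ generate $L$. By proposition 6, it suffices either to kill a non-trivial element, or to make $|X|_{f'}$ controlled.

For each edge choose $1\ne c_e\in\Lambda_e$, elliptic if possible, with $c_{\bar e}=\bar c_e$. Choose finite sets $X_v\subset\Lambda_v$ that contain these elements, so that each element of $X$ is a loop written in the $X_v$ and the $t_e$.

*Vertices.* We first make each $|X_v|_{f'}$ controlled. For a rigid vertex it already is. For type (Q), apply lemma 8 to each $f_n$. Either $f'$ kills an element of $D$, or $|X_v|_{f'}$ is controlled.

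For type (A), the group $A/A_0$ is f.g., because $\Lambda_v$ is f.g. relative to its edge groups. Let $a_1,\dots,a_k\in A$ map to a basis of $A/A_0$ modulo torsion.

Suppose that $A_0\ne1$, and take $1\ne c\in A_0$. Choose $\beta_n(a_i)\in\langle c\rangle$ so that $a_i\beta_n(a_i)^2$ translates along the common axis by no more than $c$ does. Every element of $A$ has a power in $A_0\langle a_1,\dots,a_k\rangle$, so its translation length is now controlled. Using a point of the axis, fixed by $s$ if $s$ is present, we see that $|X_v|_{f'}$ is controlled.

Suppose that $A_0=1$. Then $A=\mathbb Z^k$ with $k\ge2$. Otherwise $\Lambda_v$ would be $\mathbb Z$ or $\mathbb Z_2*\mathbb Z_2$ with finite edge groups, and $L$ would not be indecomposable. As $f_n(A)$ is cyclic, $f_n$ kills a primitive vector. The allowed $\alpha_v$ form the level 2 congruence subgroup of $GL_k(\mathbb Z)$, which has finitely many orbits of primitive vectors. So we can make $f'$ kill one.

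*Edges.* We now have points $x_v$ whose displacement under $f'(X_v)$ is controlled. Let $e$ go from $v$ to $v'$. The element $f'(c_e)$ moves both $x_v$ and $f'(t_e)x_{v'}$ by a controlled amount. By (1), both points are at a controlled distance from its fixed vertex or its axis.

If $c_e$ is elliptic, it follows that $d(x_v,f'(t_e)x_{v'})$ is controlled. Otherwise $\Lambda_e$ is non-elliptic and abelian. Taking $w_e$ to be a power of $c_e$ slides the second point along the axis, and a suitable power makes this distance controlled.

By the triangle inequality, $|X|_{f'}$ is now controlled. ∎

**Definition 10.** Let $\mathcal P=(P_1,\dots,P_r)$ be f.g. groups. A group is *f.p. over $\mathcal P$* if it is obtained from $P_1*\dots*P_r$ by adding finitely many generators and relations. A limit group $L$ is *tame* if:

(a) every $N(c)$ is f.g.;

(b) every f.g. subgroup $M\le L$ is f.p. over finitely many f.g. elliptic subgroups of $M$, into which all the elliptic elements of $M$ can be conjugated in $M$.

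Finitely generated subgroups of tame groups are tame. Elliptic groups and f.g. virtually abelian groups are tame. Groups of type (Q) are tame as well: their f.g. subgroups are convex cocompact, so they are f.p. and have finitely many conjugacy classes of finite and of maximal peripheral subgroups.

**Lemma 11.** *Suppose that a limit group $L$ splits, relative to its elliptic subgroups, as a finite graph of tame groups with f.g. virtually abelian edge groups. Then $L$ is tame.*

*Proof:* A f.g. subgroup $M$ inherits a finite graph of groups. Its edge groups are f.g., so its vertex groups are f.g. and satisfy (b). Combining their presentations gives (b) for $M$.

Let $c$ be non-elliptic. If $c$ has an axis in the Bass-Serre tree, then $A(c)$ acts on this axis with cyclic image and with kernel in an edge group, so it is f.g.

Otherwise $N(c)$ acts on the fixed subtree of $c$, with f.g. vertex stabilizers. If $c$ fixes the edges $e$ and $ge$, then both their stabilizers lie in $N(c)$, so $g\in N(c)$ by lemma 2. Hence the action has finitely many orbits of edges, and $N(c)$ is f.g. ∎

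**Theorem 12.** *Every limit group is tame, and there is no infinite chain $L_1\succ L_2\succ\cdots$.*

*Proof:* Consider a $\succ$-chain of limit quotients of a free group $F_d$ with no last element. Let $L_\infty$ be its direct limit, where an element is elliptic if it is elliptic at some stage. On any finite subset of $F_d$, triviality and ellipticity in $L_\infty$ agree with those in some member of the chain. So $L_\infty$ is a limit group, and it lies below every member.

We claim that $L_\infty$ is not tame. Suppose that it is f.p. over f.g. elliptic subgroups $P_i$, and lift their generators to $F_d$. Far enough along the chain, the lifted generators of each $P_i$ and their pairwise products are elliptic. They then generate an elliptic subgroup, which maps isomorphically onto $P_i$. Further along, the finitely many remaining relations hold too. Such a member maps isomorphically onto $L_\infty$, a contradiction.

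It therefore suffices to prove the first statement. Let $d$ be the least rank of a non-tame limit group. By the claim and Zorn's lemma, there is a $\succ$-minimal non-tame limit quotient $L$ of $F_d$. It is not elliptic, and by lemma 11 and the choice of $d$ it is indecomposable.

Proposition 9 gives $L\succ L'$, and $L'$ is tame. The edge groups and rigid vertex groups of $\Lambda$ embed in $L'$ with the same elliptic elements. By (a) the edge groups are f.g., hence so are the vertex groups. All the vertex groups are then tame, and so is $L$ by lemma 11, a contradiction. ∎

## §3. Maximal Sequences of Homomorphisms

**Definition 13.** A *resolution* of a limit group $L_0$ is a chain
$$L_0\succ L_1\succ\dots\succ L_s$$
with maps $\eta_i:L_i\to L_{i+1}$, and the following structure.

(i) The terminal group is $L_s=H_1*\dots*H_r*F$, with $F$ free. Its elliptic elements are those conjugate into some $H_j$.

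(ii) Each $L_i$, $i<s$, comes with a Grushko decomposition and with JSJ decompositions of its indecomposable factors. $Mod(L_i)$ is the product of their modular groups. The map $\eta_i$ is injective on the free group factor, and $L_{i+1}$ is the free product of the images of the factors.

(iii) Each $\eta_i$ is *strict*. That is, for every finite $S\subset L_i$ there is $\varphi\in Mod(L_i)$ such that $\eta_i\varphi$ is injective on $S$ and keeps its non-elliptic elements non-elliptic.

A homomorphism into a free product *factors through* the resolution if it has the form
$$\theta\,\eta_{s-1}\varphi_{s-1}\cdots\eta_0\varphi_0,$$
where $\varphi_i\in Mod(L_i)$ and each $\theta(H_j)$ is elliptic. If $L_0$ is a quotient of $G$, we precompose with the quotient map.

Condition (iii) implies the strictness conditions of [Ja-Se]. The map $\eta_i$ is injective on every subgroup on which $Mod(L_i)$ acts by conjugation, in particular on rigid vertex groups and edge groups. A QH vertex group is preserved up to conjugacy, and contains a non-elliptic element that does not commute with one of its conjugates. So its image is neither elliptic nor virtually abelian.

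Let $G$ be f.p. over $\mathcal P$; the main case is $\mathcal P=\emptyset$. Homomorphisms of $G$ into free products are always required to send each $P_i$ to an elliptic subgroup. A sequence $h_n$ of such homomorphisms is *maximal* if every sequence $g_n\ge h_n$ has the same limit as $h_n$.

**Lemma 14.** *Every sequence $h_n$ is dominated by a maximal sequence.*

*Proof:* Exhaust $G$ by finite sets $S_n$. Among the homomorphisms that dominate $h_n$, choose one that minimizes the number of elements of $S_n$ with trivial image plus the number with elliptic image. Any homomorphism that dominates it kills the same elements of $S_n$, and makes the same ones elliptic. ∎

**Theorem 15.** *Let $G$ be f.p. over $\mathcal P$, and let $h_n$ be a maximal sequence with limit $L$. Then $L$ has a resolution, with terminal group f.p. over $\mathcal P$, through which almost all the $h_n$ factor.*

*Proof:* We argue for all $G$ and $\mathcal P$, by induction on the rank of $L$ and then on $\succ$. Theorem 12 allows this.

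If $L$ is elliptic, then almost every $h_n(G)$ is elliptic. So $h_n$ is dominated by the identity map of $G$, acting on a point. By maximality $L=G$, and the resolution of length 0 works.

Otherwise let $\Lambda$ be the JSJ decomposition of $L$ if $L$ is indecomposable, and its Grushko decomposition if not. By theorem 12, its edge groups are f.p. and its vertex groups are f.g. After conjugation, each $P_i$ maps into a vertex group, and we assign it to that vertex.

We first arrange that $G$ splits like $L$. Write each vertex group as the direct limit of a sequence of epimorphisms between groups that are f.p. over the $P_i$ assigned to it. For types (A) and (Q) take the constant sequence. From some stage on the edge groups lift. This gives graphs of groups whose fundamental groups $G^k$ are f.p. over $\mathcal P$ and have direct limit $L$.

For large $k$, the map $G\to L$ lifts to an epimorphism $G\to G^k$ compatible with $\mathcal P$. Its kernel is normally generated by finitely many elements, so almost all the $h_n$ factor through $G^k$. They form a maximal sequence for $G^k$, and we replace $G$ by $G^k$.

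*The Grushko case.* Here $G=G_1*\dots*G_m*F$ maps factor by factor onto $L=U_1*\dots*U_m*F$. A sequence that dominates $h_n|_{G_j}$ extends to one that dominates $h_n$: take the free product with the restrictions of $h_n$ to the other factors. So $h_n|_{G_j}$ is maximal, with limit $U_j$.

By induction on the rank, the theorem holds for each $U_j$. Take the free product of these resolutions and of $F$, level by level, prolonging the shorter ones by identity maps. This is the required resolution.

*The indecomposable case.* The formulas (2) lift each element of $Mod(\Lambda)$ to an automorphism of $G$. The lift acts by conjugation on the rigid vertex groups of $G$ and on the images of the $P_i$. Let $\varphi_n$ be given by proposition 9. Then $h_n\varphi_n$ converges to $f'$, so almost all the $h_n\varphi_n$ kill some $z\in G$ that is non-trivial in $L$.

By lemma 14, choose a sequence $g_n\ge h_n\varphi_n$ that is maximal for $G/\langle\langle z\rangle\rangle$. Let $L'$ be its limit. Since $g_n\varphi_n^{-1}\ge h_n$, and $h_n$ is maximal,
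$$g_n\varphi_n^{-1}\ \text{ converges to }\ L.\tag{3}$$

On each rigid vertex group of $G$, the maps $g_n$ and $g_n\varphi_n^{-1}$ are conjugate. So by (3), the maps from this vertex group to $L$ and to $L'$ have the same kernel. These kernels normally generate the kernel of $G\to L$. Hence $G\to L'$ factors through an epimorphism $\eta:L\to L'$.

Every elliptic element of $L$ has a lift to $G$ whose conjugacy class is preserved by all the $\varphi_n$. So by (3) again, $\eta$ sends non-trivial elliptic elements to non-trivial elliptic elements. As $\eta$ kills the image of $z$, we have $L\succ L'$.

By induction, almost every $g_n$ is induced by a homomorphism $g_n'$ of $L'$ that factors through a fixed resolution, with terminal group f.p. over $\mathcal P$. Put $\eta$ on top of this resolution. By (3), the maps $g'_n\eta\varphi_n^{-1}$ converge to the identity of $L$, so $\eta$ is strict. These maps factor through the new resolution, and so do the $h_n$, which they dominate. ∎

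## §4. Completions of Resolutions

The resolutions of [Ja-Se] are called well-structured, after the hypothesis under which completions are built in [Se2]. We build completions directly from definition 13. As in [Ja-Se], a completion is a tower over the terminal group, with retractions between consecutive floors.

A *tower* over $L_s$ is obtained from $L_s$ by adding finitely many floors $\Theta'<\Theta$ of the two kinds below. An element of a tower is *hyperbolic* if some retraction onto $L_s$ sends it to a non-elliptic element.

- An *abelian floor* is $\Theta=\Theta'*_N(\mathbb Z^k\rtimes N)$. Here $N$ is maximal among the subgroups of $\Theta'$ of the form $C$ or $C\rtimes\langle s\rangle$, where $C$ is abelian and contains a hyperbolic element, and the involution $s$ inverts $C$. The group $C$ centralizes $\mathbb Z^k$, and $s$ inverts it. Any map $\mathbb Z^k\to C$ defines a retraction.
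- A *surface floor* is $\Theta=\langle\Theta',Q,y_1,\dots,y_p\mid y_1=1,\ b=y_j\psi(b)y_j^{-1}\ (b\in B_j)\rangle$. Here $Q$ and the $B_j$ are as in definition 7, and $\psi:Q\to\Theta'$ is injective on each $B_j$. This glues $\Sigma_0$ along its boundary, and $\psi$ defines a retraction.

An abelian subgroup $C$ of a tower that contains a hyperbolic element is f.g. This is clear in $L_s$. For a floor, consider the action of $C$ on its Bass-Serre tree. If some element has an axis, or if $C$ fixes a new vertex, then $C$ is f.g., because abelian subgroups of the new vertex group are. Otherwise every element of $C$ is conjugate into $\Theta'$. A retraction then embeds $C$ in $\Theta'$, keeping hyperbolic elements hyperbolic, and we conclude by induction.

Hence a tower is obtained from $L_s$ by adding finitely many generators and relations.

**Proposition 16.** *For every resolution there are a tower $\Theta$ over $L_s$, its completion, and an embedding $\iota:L_0\to\Theta$. The embedding sends elliptic elements into conjugates of the $H_j$, and all other elements to hyperbolic elements. Every map $\eta_{s-1}\varphi_{s-1}\cdots\eta_0\varphi_0$ equals $r\iota$ for a retraction $r:\Theta\to L_s$.*

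*Proof:* By induction we have $\iota':L_1\to\Theta'$. Put $\psi=\iota'\eta_0$. On the elliptic and free Grushko factors of $L_0$, let $\iota=\psi$. For each indecomposable factor, we add floors whose new generators stand for the parameters in (2). By strictness, $\psi$ is injective on the groups $B_j$, and the images of the non-elliptic abelian groups below contain hyperbolic elements.

- At a rigid vertex, put $\iota=\psi$ and $\hat u_e=1$.
- At a vertex of type (A), let $b:A\to\mathbb Z^k$ be the projection onto $A/A_0$ modulo torsion. Add an abelian floor with this $\mathbb Z^k$ and with $N\supset\psi(\Lambda_v)$. Put $\iota(a)=\psi(a)b(a)^2$ and $\iota(s)=\psi(s)$. Put $\hat u_e=b(a)$ if $as\in\Lambda_e$, and $\hat u_e=1$ otherwise.
- At a vertex of type (Q), add the surface floor of $\psi|_Q$. Let $\iota$ map $Q$ to its new copy, and put $\hat u_e=y_j$.
- For each non-elliptic abelian $\Lambda_e$, add an abelian floor with $N\supset\psi(\Lambda_e)$ and one new generator $\hat w_e$. For the other edges put $\hat w_e=1$.

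On $\Lambda_e$, the map $\iota$ is $\psi$ conjugated by $\hat u_e\hat w_e$. So setting
$$\iota(t_e)=(\hat u_e\hat w_e)\,\psi(t_e)\,(\hat u_{\bar e}\hat w_{\bar e})^{-1}$$
defines a homomorphism.

Given $\varphi\in Mod(L_0)$, define a retraction $r_\varphi:\Theta\to\Theta'$ by
$$b(a)\mapsto\psi\beta(a),\qquad q\mapsto\psi\alpha_v(q)\ \ (q\in Q),\qquad y_j\mapsto\psi(u_j),\qquad \hat w_e\mapsto\psi(w_e).$$
Then $r_\varphi\iota=\psi\varphi$, and the last statement follows by induction. With strictness at all levels, it implies that $\iota$ is injective and makes non-elliptic elements hyperbolic. On elliptic elements $\iota$ is conjugate to $\psi$. ∎

## §5. The Makanin-Razborov Diagram of a Finitely Presented Group

**Theorem 17.** *Let $G$ be a f.p. group.*

(i) *There are finitely many resolutions of limit quotients of $G$ such that every homomorphism from $G$ into a free product factors through one of them. Their terminal groups and their completions are f.p.*

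(ii) *$G$ has finitely many maximal limit quotients, and every limit quotient is dominated by one of them. Each of them is the top group of one of these resolutions, and so embeds in a f.p. completion.*

*The same holds if $G$ is f.p. over $\mathcal P$, for the homomorphisms that make the $P_i$ elliptic, with terminal groups and completions that are f.p. over $\mathcal P$.*

*Proof:* There are countably many groups that are f.p. over $\mathcal P$. By theorem 12, each group in a resolution is determined, together with its elliptic elements, by finitely many f.g. subgroups of the terminal group and finitely many further generators and relations. The maps and the decompositions are also given by finite data. So the resolutions of limit quotients of $G$ whose terminal groups are f.p. over $\mathcal P$ can be listed as $R_1,R_2,\dots$.

Suppose that no finite subfamily suffices. Choose $h_n$ that factors through none of $R_1,\dots,R_n$, and a maximal sequence $g_n\ge h_n$. By theorem 15, almost all the $g_n$ factor through a single $R_k$. Then so do almost all the $h_n$, a contradiction. Together with §4, this proves (i).

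Every homomorphism of $G$ is now dominated by one of finitely many top groups. In any sequence, almost all the terms are dominated by the same top group, and hence so is the limit. The top groups are themselves limit quotients. So the maximal limit quotients are exactly the maximal top groups, which proves (ii). ∎

These resolutions form the Makanin-Razborov diagram of $G$ over free products, and part (ii) is theorem 21 of [Ja-Se]. By theorem 12, the relative statement applies to every limit group, with $\mathcal P$ its finitely many elliptic subgroups. This gives the finiteness of resolutions and the relatively f.p. completions of theorem 26 of [Ja-Se]. The adjustment made in theorem 27 there is not needed, since each group in the diagram already carries its own Grushko and JSJ decompositions. As in [Ja-Se], the maximal limit quotients are canonical, while the resolutions are not claimed to be.
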